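\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\br}{\bar r}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ini}{in}

\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title[Normal reduction numbers of cone-like singularities]
{A short proof of the bound for normal reduction numbers of cone-like singularities}
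\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 14B05, 14J17}
\keywords{Normal reduction number, cone-like singularity, minimal resolution, gonality}

\begin{abstract}
Let $(A,\m)$ be a normal surface singularity whose minimal resolution has a
single smooth exceptional curve $F$, and let $I$ be an integrally closed
$\m$-primary ideal. Okuma, Watanabe and Yoshida bounded the normal reduction
number $\br(I)$ in terms of the genus, the self-intersection number and the
gonality of $F$. We give a short proof of their theorem which treats its two
cases together. We work with ideal sheaves on the minimal resolution, where
the Riemann--Roch theorem for $F$ takes the place of R\"ohr's vanishing theorem
and of the analysis of cycles. The proof also lowers one of the two bounds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,\m,k)$ is an excellent normal local ring of dimension two which
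contains its algebraically closed residue field $k$. We write $\overline J$ for
the integral closure of an ideal $J$. Let $I=\overline I$ be an $\m$-primary
ideal and $Q$ a minimal reduction of $I$.

\par\vspace{2mm}
{\bf Question.} From which $n$ on does the equality
$\overline{I^{n+1}}=Q\overline{I^n}$ hold?
\par\vspace{2mm}

Following \cite{OWYa}, the normal reduction numbers of $I$ are
\begin{align*}
\nr(I)&=\min\{n\ge 0 \mid \overline{I^{n+1}}=Q\overline{I^n}\},\\
\br(I)&=\min\{r\ge 0 \mid \overline{I^{n+1}}=Q\overline{I^n}
\text{ for all } n\ge r\}.
\end{align*}
They do not depend on $Q$ (see \cite[Theorem 4.5]{Hun}). Their maxima over all
such $I$ are written $\nr(A)$ and $\br(A)$. One has $\br(A)=1$ for rational
singularities (\cite{Li}, \cite{LT}) and $\br(A)=2$ for elliptic
singularities (\cite{Ok}).

The ring $A$ is called {\em cone-like} if the exceptional set of its minimal
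resolution $X_0\to\Spec A$ is one smooth irreducible curve $F$. We then write
$g$ for the genus of $F$ and put $d=-F^2$. The {\em gonality} $\gon(F)$ is the
least degree of a surjective morphism $F\to\PP^1$. Let $X\to \Spec A$ be a
resolution on which $I$ is {\em represented} by a cycle $Z$, meaning that
$I\cO_X=\cO_X(-Z)$, and let $E_0\cong F$ be the strict transform of $F$ on $X$.

\begin{thm}[Okuma--Watanabe--Yoshida {\cite[\S3]{OWY}}]\label{t:OWY}
Suppose that $A$ is cone-like with $g>0$.
\begin{enumerate}
\item When $ZE_0=0$, one has $\br(I)\le\fl{(2g-2)/d}+2$.
\item When $ZE_0<0$, one has $\br(I)\le\fl{(2g-2)/\gon(F)}+2$.
\end{enumerate}
\end{thm}

The proof in \cite{OWY} reads $\br(I)$ off the sequence $h^1(\cO_X(-nZ))$ and
applies R\"ohr's vanishing theorem \cite{Ro} in both cases. In case (1) these
cohomology groups never vanish, and the point at which they stabilize is bounded
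using computation sequences, the fundamental cycle $Z_B$ of a connected
configuration $B$ orthogonal to $Z$, and the cohomological cycle of $B$.
The same authors later treated almost cone singularities in \cite{OWYb}, where
they obtain in particular $\br(A)\le g+1$. That paper extends R\"ohr's theorem
by means of chain-connected decompositions of cycles and duality on a partial
resolution. For related topological bounds see \cite{NNO}.

Our aim is to prove Theorem \ref{t:OWY} without these tools. Write $Q=(a,b)$.
On $X_0$ the ideal $I$ determines an ideal sheaf $\cI$, and
$\cI^{n+1}=a\cI^n+b\cI^n$ for all $n\ge1$. Such an equality passes to global
sections as soon as the intersection of the two summands has no $H^1$, and this
can be checked by computing one degree on $F$. In case (2) the degree is large
enough. In case (1) we may shrink the second summand without changing the sum,
and doing so raises the degree. This proves the theorem with $+1$ in place of
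$+2$ in (1) (Theorem \ref{main}). Shrinking once more gives
$\br(I)\le\ce{2g/(d+1)}$ in that case (Proposition \ref{p:sharp}).

Several ingredients come from earlier work. Lemma \ref{l:local} is a sheaf form
of a theorem of Lipman and Teissier \cite[\S5]{LT} and of Zariski's theorem on
products of complete ideals; we include the usual Koszul proof.
Lemma \ref{l:van} uses the classical filtration by infinitesimal neighborhoods
of $F$. The gonality enters exactly as in \cite{OWY}. The idea of gaining degree
by extra vanishing along the curve is also found there, our sheaf $\cN_1$
playing the role of the cycle $Z+Z_B$. The simplification comes from working on
$X_0$ and from Proposition \ref{p:key}.

\section{The sheaves $\cI^n$ and the integral closures of powers}

Let $\pi\colon X\to X_0$ be the natural morphism and write $\cO=\cO_{X_0}$.
We recall two standard facts.
\begin{itemize}
\item The minimal reduction $Q$ has two generators $a,b$, they generate
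$\cO_X(-Z)$, and $\overline{I^n}=H^0(X,\cO_X(-nZ))$ for all $n\ge 0$
(\cite[Chapter 8]{HS}, \cite[\S6]{Li}).
\item The morphism $\pi$ is a composite of blow-ups of closed points on regular
surfaces. Hence $\pi_*\cO_X=\cO$, $R^1\pi_*\cO_X=0$, and $R^2\pi_*$ vanishes on
coherent sheaves.
\end{itemize}
We put $\cI=\pi_*\cO_X(-Z)\subset\cO$.

\begin{lem}[{cf. \cite[\S5]{LT}}]\label{l:local}
For every $n\ge1$ we have
\[
\cI^{n+1}=a\cI^n+b\cI^n \quad\text{and}\quad H^0(\cI^n)=\overline{I^n}.
\]
\end{lem}

\begin{proof}
Put $\cI_n=\pi_*\cO_X(-nZ)$. Since $a,b$ generate $\cO_X(-Z)$, the Koszul
complex
\[
0\to\cO_X(-(n-1)Z)\to\cO_X(-nZ)^{\oplus2}\xrightarrow{(a,\,b)}
\cO_X(-(n+1)Z)\to0
\]
is exact. Its first term is a quotient of $\cO_X^{\oplus 2}$, being generated by
$a^{n-1}$ and $b^{n-1}$, so it is killed by the right exact functor $R^1\pi_*$.
Therefore
\[
\cI_{n+1}=a\cI_n+b\cI_n\subset\cI\cI_n\subset\cI_{n+1}.
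\]
By induction $\cI_n=\cI^n$, and both assertions follow.
\end{proof}

\section{A vanishing lemma and the main theorem}

{\bf From now on $A$ is cone-like and $g>0$.}
By an {\em ideal sheaf} we mean a nonzero coherent ideal $\cJ\subset\cO$.
We write $\cJ(-jF)=\cJ\cdot\cO(-jF)$ and $\cJ|_F=\cJ/\cJ(-F)$.

\begin{defn}\label{d:deg}
The {\em order} $v(\cJ)$ of an ideal sheaf $\cJ$ is the largest integer $v$ with
$\cJ\subset\cO(-vF)$. Its {\em initial sheaf} $\ini(\cJ)$ is the image of $\cJ$
in $\cO_F(-v(\cJ)F)$. This is a line bundle, because $F$ is a smooth curve. We
put $\deg\cJ=\deg\ini(\cJ)$.
\end{defn}

The surjection $\cJ|_F\to\ini(\cJ)$ is bijective at the generic point of $F$.
Thus $\ini(\cJ)$ is $\cJ|_F$ modulo its torsion, which has finite support.
We have the following rules.
\begin{enumerate}
\item[(D1)] Order and degree are additive on products, since
$\ini(\cJ\cJ')=\ini(\cJ)\otimes\ini(\cJ')$.
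\item[(D2)] For $0\ne h\in A$ and $j\ge0$ we have $\deg h\cO(-jF)=jd$, since
$h\cO(-jF)\cong\cO(-jF)$.
\item[(D3)] If $\cJ'\subset\cJ$ have the same order $v$, then
$\ini(\cJ')\subset\ini(\cJ)$, so $\deg\cJ'\le\deg\cJ$. If the degrees agree,
then so do the initial sheaves, that is,
$\cJ=\cJ'+\bigl(\cJ\cap\cO(-(v+1)F)\bigr)$.
\end{enumerate}

\begin{lem}\label{l:van}
If $\deg\cJ>2g-2$, then $H^1(\cJ)=0$.
\end{lem}

\begin{proof}
Let $j\ge0$. Modulo a subsheaf with finite support, $\cJ(-jF)|_F$ is a line
bundle on $F$ of degree $\deg\cJ+jd>2g-2$. Hence $H^1(\cJ(-jF)|_F)=0$, and by
induction $H^1(\cJ/\cJ(-jF))=0$ for all $j$. As $\cO(-F)$ is the radical of
$\m\cO$, the theorem on formal functions \cite[4.1.5]{EGA} shows that the finite
$A$-module $H^1(\cJ)$ has zero completion. So it is zero.
\end{proof}

We return to $\cI$. Restricting the surjection $\pi^*\cI\to\cO_X(-Z)$ to
$E_0\cong F$, we obtain a surjection from the rank one sheaf $\cI|_F$ onto the
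line bundle $\cO_{E_0}(-Z)$. Hence $\ini(\cI)\cong\cO_{E_0}(-Z)$ and
\begin{equation}\label{e:degI}
\deg\cI=-ZE_0.
\end{equation}
Let $m=v(\cI)$. Since $\cI^2=a\cI+b\cI$, one of $a\cO$ and $b\cO$ has order
$m$, say $a\cO$. For $j\ge0$ we put
\[
\cN_j=\cI\cap\cO(-(m+j)F).
\]
Then $a\cO(-jF)\subset\cN_j$, and both sheaves have order $m+j$. By (D2) and
(D3),
\begin{equation}\label{e:degN}
\deg\cN_j\ge jd.
\end{equation}

\begin{prop}\label{p:key}
Let $j\ge0$ and $n\ge1$ be integers such that
\[
\cI=a\cO+\cN_j \quad\text{and}\quad (n-1)\deg\cN_j+jd>2g-2.
\]
Then $\overline{I^{n+1}}=Q\overline{I^n}$.
\end{prop}

\begin{proof}
Write $\cN=\cN_j$. The first hypothesis gives $\cI^n=a\cI^{n-1}+\cN^n$, so
Lemma \ref{l:local} yields
\[
\cI^{n+1}=a\cI^n+b(a\cI^{n-1}+\cN^n)=a\cI^n+b\cN^n.
\]
With $\cK=a\cI^n\cap b\cN^n$ we therefore have an exact sequence
\[
0\to\cK\to a\cI^n\oplus b\cN^n\to\cI^{n+1}\to0.
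\]
From $b\cN^{n-1}\subset\cI^n$ and $a\cO(-jF)\subset\cN$ we get
\[
a\cO(-jF)\cdot b\cN^{n-1}\subset\cK\subset b\cN^n.
\]
The outer terms have the same order, so $\cK$ has this order too. By (D1)--(D3),
\[
\deg\cK\ge jd+(n-1)\deg\cN>2g-2.
\]
Thus $H^1(\cK)=0$ by Lemma \ref{l:van}, and
\[
\overline{I^{n+1}}=H^0(\cI^{n+1})=aH^0(\cI^n)+bH^0(\cN^n)
\subset Q\overline{I^n}\subset\overline{I^{n+1}}. \qedhere
\]
\end{proof}

The cases $j=1$ and $j=0$ give the main theorem, which contains
Theorem \ref{t:OWY}.

\begin{thm}\label{main}
Let $A$ be cone-like with $g>0$, and let $I$ be represented by $Z$ on $X$.
\begin{enumerate}
\item When $ZE_0=0$, one has $\br(I)\le\fl{(2g-2)/d}+1$.
\item When $ZE_0<0$, one has $\br(I)\le\fl{(2g-2)/\gon(F)}+2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By (D2) and \eqref{e:degI}, the sheaves $a\cO\subset\cI$ of order $m$ both
have degree $0$. So $\cI=a\cO+\cN_1$ by (D3). In view of \eqref{e:degN},
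Proposition \ref{p:key} applies with $j=1$ to every $n$ with $nd>2g-2$.

(2) The sections $a,b$ generate $\cO_{E_0}(-Z)$, so they define a morphism
$E_0\to\PP^1$ of degree $-ZE_0>0$. Hence $\deg\cI\ge\gon(F)$ by \eqref{e:degI}.
Since $\cN_0=\cI$, Proposition \ref{p:key} applies with $j=0$ to every $n$ with
$(n-1)\gon(F)>2g-2$.
\end{proof}

This completes the proof of Theorem \ref{t:OWY}. Allowing $j=2$ as well improves
(1) further, and recovers the inequality $\br(A)\le g+1$ of \cite{OWYb} for
cone-like singularities.

\begin{prop}\label{p:sharp}
If $ZE_0=0$, then $\br(I)\le\ce{2g/(d+1)}$. Consequently $\br(A)\le g+1$.
\end{prop}

\begin{proof}
Suppose that $n(d+1)\ge2g$. We have seen that $\cI=a\cO+\cN_1$. If
$\deg\cN_1\ge d+1$, then
\[
(n-1)\deg\cN_1+d\ge n(d+1)-1>2g-2,
\]
and Proposition \ref{p:key} applies with $j=1$. Otherwise $\deg\cN_1=d$, and
(D3) gives $\cN_1=a\cO(-F)+\cN_2$. Then $\cI=a\cO+\cN_2$ and
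\[
(n-1)\deg\cN_2+2d\ge2nd\ge n(d+1)>2g-2,
\]
so Proposition \ref{p:key} applies with $j=2$. The last assertion follows from
the first and Theorem \ref{main} (2), because $d\ge1$ and $\gon(F)\ge2$.
\end{proof}

The hyperelliptic examples of \cite[\S3]{OWY} attain the bound in
Theorem \ref{main} (2). The following Brieskorn hypersurfaces
(cf. \cite{OWYa}) attain the bound $\ce{2g/(d+1)}$ for $d=1$ and every $g$.

\begin{ex}
Let $k=\mathbb C$, let $C$ be the smooth projective model of the genus $g$ curve
$\zeta^2+\eta^{2g+1}+1=0$, and let $P$ be its point at infinity. Then
\[
R=\bigoplus_{n\ge0}H^0(\cO_C(nP))T^n=k[x,y,z]/(z^2+y^{2g+1}+x^{4g+2}),
\]
where $x=T$, $y=\eta T^2$ and $z=\zeta T^{2g+1}$. The minimal resolution of
$\Spec R$ is the total space of $\cO_C(-P)$, and a homogeneous element of degree
$n$ vanishes to order $n$ along the zero section $F\cong C$. So the local ring
$A$ at the vertex is cone-like with $d=1$.

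Take $I=\m$ and $Q=(x,y)$. Since $z^2\in Q^{2g+1}$, the ideal $Q$ is a minimal
reduction of $\m$, and $z\in\overline{\m^g}\setminus Q$. Thus $\br(\m)\ge g$.
As $y$ has larger order than $x$, the line bundle $\cO_{E_0}(-Z)$ is generated
by $x$ alone, so $ZE_0=0$. Proposition \ref{p:sharp} now gives $\br(\m)=g$.
\end{ex}

\section{Homogeneous hypersurfaces}

For completeness we derive the principal application in \cite{OWY}, following
the argument given there.

\begin{thm}[{\cite[Theorem 4.1]{OWY}}]
Let $f\in k[x,y,z]$ be a form of degree $d\ge3$ which defines a smooth plane
curve, and let $A$ be the localization of $k[x,y,z]/(f)$ at $(x,y,z)$. Then each
of $\nr(\m)$, $\br(\m)$, $\nr(A)$ and $\br(A)$ equals $d-1$.
\end{thm}

\begin{proof}
All four numbers lie between $\nr(\m)$ and $\br(A)$. Blowing up $\m$ shows that
$A$ is cone-like, with $F=\{f=0\}\subset\PP^2$ and $-F^2=d$. By Max Noether's
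theorem a smooth plane curve of degree $d$ has gonality $d-1$ (see \cite{Ha},
and \cite[Appendix]{Ho} for arbitrary characteristic). Since
$2g-2=d(d-3)<(d-1)(d-2)$, Theorem \ref{main} gives $\br(A)\le d-1$.

Choose coordinates with $f(0,0,1)\ne0$. Then $Q=(x,y)$ is a minimal reduction of
$\m$, and $A/Q\cong k[z]/(z^d)$. For $0\le n\le d-2$ we thus have
$z^{n+1}\in\overline{\m^{n+1}}\setminus Q$, so $\nr(\m)\ge d-1$.
\end{proof}

\end{document}
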